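\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Null}{\mathrm{Null}}

\begin{document}

\title[A short proof of the Grad--Caflisch estimates]{A short proof of the Grad--Caflisch pointwise decay estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caflisch's treatment of the Hilbert expansion requires that the pseudo-inverse $\cL^{-1}$ of the linearized Boltzmann operator preserve Gaussian decay. Jiang, Luo and Tang proved this for cutoff kernels with exponent $-3<\gamma\le1$, using two velocity derivatives of the data when $\gamma\le-\frac32$. We derive their theorem, in a stronger form, from one elementary inequality and one truncation. The argument is the same for every $\gamma$. It needs neither Grad's formula for the kernel, nor weighted energy estimates, nor derivatives. It also gives the bound with the full Maxwellian weight that Caflisch originally asserted.
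\end{abstract}

\maketitle

\section{Introduction}

\subsection{The linearized collision operator}

For $v,v_1\in\R^3$ and $\omega\in\Sp$, put $V=v_1-v$ and
\begin{equation}\label{coll}
v'=v+(V\cdot\omega)\omega,\qquad v_1'=v_1-(V\cdot\omega)\omega,\qquad \cos\theta=\frac{V\cdot\omega}{|V|},\quad 0\le\theta\le\pi .
\end{equation}
We abbreviate $F(v_1)$, $F(v')$, $F(v_1')$ to $F_1$, $F'$, $F_1'$, and write $\langle v\rangle=1+|v|$. The collision operator is
\[
\mathcal B(F,H)=\iint_{\R^3\times\Sp}(F'H_1'-FH_1)\,b\dd\omega\dd v_1,\qquad b=\beta(\theta)|V|^\gamma,\quad -3<\gamma\le1 .
\]
As in \cite{JLT}, the angular factor satisfies Grad's cutoff condition and the usual symmetries:
\begin{gather}
0\le\beta(\theta)\le\beta_0|\cos\theta|,\qquad \int_{\Sp}\beta(\theta)\dd\omega=1,\label{cutoff}\\
\beta(\pi-\theta)=\beta(\theta),\qquad \beta(\theta)\sin\theta=\beta(\tfrac\pi2-\theta)\cos\theta\quad(0\le\theta\le\tfrac\pi2).\label{symm}
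\end{gather}

Fix $\rho,T>0$ and $\fu\in\R^3$, and let $\M=\rho(2\pi T)^{-3/2}e^{-|v-\fu|^2/(2T)}$. Conservation of momentum and energy gives $\M\M_1=\M'\M_1'$. The linearized operator is
\[
\cL f=-\M^{-\frac12}\big[\mathcal B(\M,\M^{\frac12}f)+\mathcal B(\M^{\frac12}f,\M)\big]=\nu f+K_1f-K_2f,
\]
where $\nu(v)=\int|V|^\gamma\M_1\dd v_1$ and
\begin{equation}\label{K}
K_1f=\iint b\,(\M\M_1)^{\frac12}f_1\dd\omega\dd v_1,\qquad
K_2f=2\iint b\,(\M_1\M_1')^{\frac12}f'\dd\omega\dd v_1 .
\end{equation}
The two gain terms have been merged into $K_2$ by means of \eqref{symm}.

Let $\langle\cdot,\cdot\rangle$ be the $L^2(\R^3)$ pairing and $\|f\|_{L^2(\nu)}^2=\int f^2\nu\dd v$. Let $\Null(\cL)$ be the span of $\M^{1/2}$, the components of $v\M^{1/2}$, and $|v|^2\M^{1/2}$. We write $\Null^\perp(\cL)$ for the functions orthogonal to it under $\langle\cdot,\cdot\rangle$. We use two classical facts \cite{Grad,Guo03,LS}, which are also the starting point of \cite{JLT}.
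\begin{itemize}
\item[(F1)] For every Maxwellian $\M$, the integral $\int|V|^\gamma\M_1\dd v_1$ lies between two positive constant multiples of $\langle v\rangle^\gamma$.
\item[(F2)] The form $\langle\cL f,k\rangle$ is bounded and symmetric on $L^2(\nu)$, its null space is $\Null(\cL)$, and there is $\lambda>0$ with
\begin{equation}\label{coer}
\langle\cL f,f\rangle\ge\lambda\|f\|_{L^2(\nu)}^2\qquad\text{for } f\in L^2(\nu)\cap\Null^\perp(\cL).
\end{equation}
\end{itemize}
By (F2) and the Lax--Milgram lemma, the following definition makes sense.

\begin{definition}[Pseudo-inverse]
For $g\in\Null^\perp(\cL)$ with $\nu^{-1/2}g\in L^2$, we denote by $\cL^{-1}g$ the unique $f\in L^2(\nu)\cap\Null^\perp(\cL)$ such that $\cL f=g$.
\end{definition}

The domain of $\cL$ as an operator on $L^2$ is contained in $L^2(\nu)$. So this agrees with the $L^2$ pseudo-inverse of \cite{JLT} wherever both are defined. For the data considered below, our estimates show that $\cL^{-1}g$ does lie in that domain.

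\subsection{Motivation and decay results}

Each term of a Hilbert expansion is found by applying $\cL^{-1}$ to an expression in the earlier terms. One therefore needs to know how much velocity decay survives this operation. For hard potentials, Grad \cite{Grad} showed that polynomial decay survives. Caflisch \cite{Caf} used a Gaussian version of this statement. Jiang, Luo and Tang \cite{JLT} pointed out that it does not follow from Grad's result, and proved it with the weight $\M^{q/2}$ for every $0<q<1$.

Their proof has two branches. For $\gamma>-\frac32$, they compute the kernels of $K_1$ and $K_2$ and use their square integrability to bound $K_if$ by a weighted $L^2$ norm of $f$. They control that norm by a weighted coercivity estimate, which is proved by separating low and high velocities. For $\gamma\le-\frac32$, square integrability fails, and they prove weighted $H^2$ estimates in the manner of Strain and Guo \cite{SG}. Ouyang and Wang \cite[Section 2.2]{OW} also treat soft potentials through velocity derivatives, with a small loss in $q$.

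Parts (I) and (II) below are the main theorem of \cite{JLT}, namely Theorem 1.1 there. We obtain both from the single estimate \eqref{main}.

\begin{theorem}[Gaussian decay of $\cL^{-1}$]\label{T1}
Let $-3<\gamma\le1$, $0<q<1$ and $g\in\Null^\perp(\cL)$. There is $C_0=C_0(q,\gamma,\beta)$ such that
\begin{equation}\label{main}
\|\M^{-\frac q2}\cL^{-1}g\|_{L^\infty}\le C_0\,\|\nu^{-1}\M^{-\frac q2}g\|_{L^\infty}
\end{equation}
whenever the right side is finite. In particular, the following bounds hold whenever their right sides are finite, with $C$ depending also on $(\rho,\fu,T)$.
\begin{itemize}
\item[(I)] \textbf{The cases $-\frac32<\gamma\le1$.}
\begin{itemize}
\item[(i)] If $0\le\gamma\le1$ and $k_\gamma>\frac{3-\gamma}2$, then
\[
|\cL^{-1}g(v)|\le C\|\langle v\rangle^{k_\gamma}\M^{-\frac q2}g\|_{L^\infty}\,\M^{\frac q2}(v),\qquad v\in\R^3 .
\]
\item[(ii)] If $-\frac32<\gamma<0$ and $k_\gamma>\frac{3-2\gamma}2$, then
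\[
|\cL^{-1}g(v)|\le C\|\langle v\rangle^{k_\gamma}\M^{-\frac q2}g\|_{L^\infty}\,\nu^{-1}(v)\M^{\frac q2}(v),\qquad v\in\R^3 .
\]
\end{itemize}
\item[(II)] \textbf{The cases $-3<\gamma\le-\frac32$.} For almost every $v\in\R^3$,
\[
|\cL^{-1}g(v)|\le C\sum_{|\alpha|\le2}\|\langle v\rangle^{\gamma(|\alpha|-3)}\M^{-\frac q2}\partial_v^\alpha g\|_{L^2}\,\M^{\frac q2}(v).
\]
\end{itemize}
\end{theorem}

\begin{remark}
In (I), ``every $v$'' refers to the natural representatives specified in Section \ref{S33}. The weights in \eqref{main} are optimal, because Lemma \ref{L1} also gives $\|\nu^{-1}\M^{-q/2}\cL f\|_{L^\infty}\le C\|\M^{-q/2}f\|_{L^\infty}$.
\end{remark}

Caflisch's assertion corresponds to the endpoint $q=1$, which is not reached in \cite{JLT}. It requires only a few more lines.

\begin{theorem}[The full Maxwellian weight]\label{T2}
Let $-3<\gamma\le1$, $m>2$ and $g\in\Null^\perp(\cL)$. There is $C=C(m,\gamma,\beta,\fu,T)$ such that
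\[
\|\langle v\rangle^{-m}\M^{-\frac12}\cL^{-1}g\|_{L^\infty}\le C\,\|\nu^{-1}\langle v\rangle^{-m}\M^{-\frac12}g\|_{L^\infty}
\]
whenever the right side is finite.
\end{theorem}

For $0\le\gamma\le1$ and $m=3$, this shows that $|g|\le\langle v\rangle^3\M^{1/2}$ implies $|\cL^{-1}g|\le C\langle v\rangle^3\M^{1/2}$. That is the bound used for the first Hilbert term in \cite[p.~656]{Caf}. We do not revisit the estimates for $(t,x)$-derivatives and for higher Hilbert terms, which form the second part of \cite{JLT}.

\subsection{Sketch of the proof}

Let $f=\cL^{-1}g$, $h=\M^{-q/2}|f|$ and $G=\|\nu^{-1}\M^{-q/2}g\|_{L^\infty}$. The equation gives $h\le G+Ah$, where $A$ is a positivity-preserving operator that is symmetric with respect to a finite measure $\sigma$. We prove
\begin{equation}\label{sketch}
\|Ah\|_{L^\infty}\le\tfrac12\|h\|_{L^\infty}+C\|h\|_{L^1(\sigma)} .
\end{equation}
For large $v$ this follows from the identity $v_1'\cdot\omega=v\cdot\omega$. For bounded $v$ it holds because $A$ is dominated by convolution with an $L^1$ function. Square integrability is never needed, so the value $\gamma=-\frac32$ plays no role. The norm $\|h\|_{L^1(\sigma)}$ is controlled by \eqref{coer}. Since $h$ is not yet known to be bounded, we apply \eqref{sketch} to $\min(h,M)$ and use the symmetry of $A$ to show that $(h-M)_+=0$.

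The general devices are old. Inequalities of the form \eqref{sketch} go back to Doeblin and Fortet \cite{DF}. In kinetic theory, splitting $K_1-K_2$ into a small part and a part with bounded kernel is a standard step of the $L^2$--$L^\infty$ method; see Guo \cite{Guo10} and, for soft potentials, Duan, Huang, Wang and Yang \cite{DHWY}. An inequality like \eqref{sketch} could also be extracted from the weighted kernel bounds collected in \cite[Section 2.1]{OW}, but these rest on Grad's formula and its refinements. Truncation is Stampacchia's method \cite{St}, and our use of symmetry is that of Schur's test. Gaussian barriers were used for the nonlinear equation by Gamba, Panferov and Villani \cite{GPV}. The condition $m>2$ comes from a Povzner-type inequality. It is the threshold found by Gualdani, Mischler and Mouhot \cite{GMM} in the dual, weighted $L^1$ setting for hard spheres. The contribution here is the direct proof of \eqref{sketch}, and the observation that one truncation then replaces all the weighted energy estimates.

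\subsection{Organization of the paper}

Section \ref{S2} proves \eqref{sketch}. Section \ref{S3} contains the truncation and completes the proof of Theorem \ref{T1}. Section \ref{S4} proves Theorem \ref{T2} and is not needed for Theorem \ref{T1}.

\section{An estimate for the operators $K_1$ and $K_2$}\label{S2}

The substitution $v\mapsto\fu+\sqrt T\,v$ turns $\M$ into a constant multiple of $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. It turns $\nu$ and $\cL$ into $\rho T^{\gamma/2}$ times the corresponding objects for $\mu$, and it respects $\Null^\perp(\cL)$. Thus \eqref{main} is unchanged, and in Theorem \ref{T2} only the constant changes. \emph{Except in Section \ref{S33}, we therefore take $\M=\mu$.}

Given a positive continuous weight $w\in L^2(\nu)$, define the finite measure $\sigma$ and the operator $A$ by
\[
\mathrm d\sigma=\nu w^2\dd v,\qquad Ah=\frac{(K_1+K_2)(wh)}{\nu w}.
\]
Here $h\ge0$ is a Borel function, and $Ah$ takes values in $[0,\infty]$. For all $h,k\ge0$,
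\begin{equation}\label{Asym}
\int k\,Ah\dd\sigma=\int h\,Ak\dd\sigma .
\end{equation}
Indeed, insert \eqref{K} and use Tonelli's theorem. In the $K_1$ term exchange $v$ and $v_1$. In the $K_2$ term exchange $(v,v_1)$ and $(v',v_1')$. For fixed $\omega$, both maps are orthogonal involutions of $\R^6$ that preserve $b$.

\begin{lemma}\label{L1}
Let $w=\mu^{q/2}$ with $0<q<1$. There is $C_*=C_*(q,\gamma,\beta)$ such that, if $0\le h\le M$ on $\R^3$, then
\[
Ah(v)\le\tfrac12M+C_*\int h\dd\sigma\qquad\text{for every }v\in\R^3 .
\]
\end{lemma}

\begin{proof}
By \eqref{K} and $\mu'/\mu=\mu_1/\mu_1'$,
\[
\nu\,Ah=\iint b\,\mu_1^{\frac{1+q}2}\Big[\mu^{\frac{1-q}2}h_1+2(\mu_1')^{\frac{1-q}2}h'\Big]\dd\omega\dd v_1 .
\]
By \eqref{coll} we have $v_1'\cdot\omega=v\cdot\omega$, so both $|v|$ and $|v_1'|$ are at least $|v\cdot\omega|$. With $c=\frac{1-q}4>0$ and $\beta\le\beta_0$, this gives
\begin{equation}\label{basic}
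\nu\,Ah\le 2\beta_0\iint|V|^\gamma e^{-|v_1|^2/4}\,e^{-c(v\cdot\omega)^2}\,(h_1+h')\dd\omega\dd v_1 .
\end{equation}

\emph{Step 1. Large velocities.} By (F1), $\int|V|^\gamma e^{-|v_1|^2/4}\dd v_1\le C\nu(v)$. Hence
\[
Ah(v)\le CM\int_{\Sp}e^{-c(v\cdot\omega)^2}\dd\omega=2\pi CM\int_{-1}^1e^{-c|v|^2s^2}\dd s\le\frac{C'M}{|v|}.
\]
This is at most $\frac12M$ for $|v|\ge R:=2C'$.

\emph{Step 2. Bounded velocities.} Let $|v|\le R$. Then $|v_1|^2\ge\frac12|V|^2-R^2$, and $\nu(v)$ is bounded below. Put $\Phi(V)=|V|^\gamma e^{-|V|^2/8}$, which is integrable because $\gamma>-3$. Discarding the factor $e^{-c(v\cdot\omega)^2}$ in \eqref{basic}, we obtain
\begin{equation}\label{conv}
Ah(v)\le C_R\iint\Phi(V)\big[h(v+V)+h(v+(V\cdot\omega)\omega)\big]\dd V\dd\omega=C_R\int_{\R^3}\kappa(\xi)\,h(v+\xi)\dd\xi ,
\end{equation}
where
\[
\kappa(\xi)=4\pi\Phi(\xi)+\frac2{|\xi|^2}\int_{y\perp\xi}\Phi(\xi+y)\dd y .
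\]
To check the equality, write $V=r\omega+y$ in the second term, with $r\in\R$ and $y\perp\omega$. Then set $\xi=r\omega$, so that $\mathrm dr\dd\omega$ becomes $2|\xi|^{-2}\dd\xi$. Taking $h\equiv1$ in this equality shows that $\int\kappa=8\pi\int\Phi<\infty$.

Let $\kappa_N=\min(\kappa,N)\mathbf 1_{|\xi|\le N}$. By dominated convergence we may fix $N$ with $C_R\|\kappa-\kappa_N\|_{L^1}\le\frac12$. Then
\[
Ah(v)\le\tfrac12M+C_RN\int_{|\eta|\le R+N}h(\eta)\dd\eta\le\tfrac12M+C_*\int h\dd\sigma ,
\]
because $\nu w^2$ has a positive lower bound on the ball of radius $R+N$.
\end{proof}

\section{Pointwise decay of $\cL^{-1}$: Proof of Theorem \ref{T1}}\label{S3}

\subsection{Truncation}

\begin{lemma}\label{L2}
Let $w\in L^2(\nu)$ be positive and continuous. Suppose that there are $0<\tau<1$ and $C_*>0$ such that
\begin{equation}\label{DF}
Ah\le\tau M+C_*\int h\dd\sigma\qquad\text{whenever }0\le h\le M .
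\end{equation}
If $g\in\Null^\perp(\cL)$ and $|g|\le G\nu w$ for a constant $G$, then almost everywhere
\[
|\cL^{-1}g|\le\frac{1+C_*\lambda^{-1}\sigma(\R^3)}{1-\tau}\,G\,w .
\]
\end{lemma}

\begin{proof}
Since $\int g^2\nu^{-1}\dd v\le G^2\sigma(\R^3)$, the function $f=\cL^{-1}g\in L^2(\nu)$ is defined. Put $h=|f|/w$ and $I=\int h\dd\sigma$. By the Cauchy--Schwarz inequality and \eqref{coer}, $I$ is finite and
\[
I^2\le\sigma(\R^3)\|f\|_{L^2(\nu)}^2\le\lambda^{-1}\sigma(\R^3)\langle g,f\rangle\le\lambda^{-1}\sigma(\R^3)\,G\,I .
\]
Thus $I\le\lambda^{-1}\sigma(\R^3)G$. It remains to prove that $h\le M$ almost everywhere for each $M>(G+C_*I)/(1-\tau)$.

Fix such an $M$, so that $M':=\tau M+C_*I<M-G$. Write
\[
h=k+z,\qquad k=\min(h,M),\quad z=(h-M)_+ .
\]
By \eqref{DF}, $Ak\le M'$. The equation $\nu f=g-K_1f+K_2f$ gives $h\le G+Ah$ almost everywhere, and hence
\[
h-M\le G+M'-M+Az\le Az .
\]
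As $Az\ge0$, it follows that $z\le Az$. Moreover $k=M$ wherever $z>0$. Therefore, by \eqref{Asym},
\[
M\int z\dd\sigma=\int kz\dd\sigma\le\int k\,Az\dd\sigma=\int z\,Ak\dd\sigma\le M'\int z\dd\sigma .
\]
Since $M'<M$ and $\int z\dd\sigma\le I<\infty$, we conclude that $z=0$ almost everywhere.
\end{proof}

\subsection{Proof of \eqref{main}}

The weight $w=\mu^{q/2}$ lies in $L^2(\nu)$ because $q>0$. It satisfies \eqref{DF} with $\tau=\frac12$ by Lemma \ref{L1}. Lemma \ref{L2} now gives \eqref{main}. \qed

\subsection{Proof of Parts (I) and (II)}\label{S33}

Let $\M$ again be a general Maxwellian. Constants may now depend on $(\rho,\fu,T)$.

\emph{Part (I).} In both cases $k_\gamma>-\gamma$, so $\nu^{-1}\le C\langle v\rangle^{k_\gamma}$ by (F1). In case (ii) we also have $1\le C\nu^{-1}$. Hence \eqref{main} gives both bounds almost everywhere.

To obtain them at every point, represent $g$ by a function that obeys its weighted $L^\infty$ bound everywhere, and represent $f=\cL^{-1}g$ by $\nu^{-1}(g-K_1f+K_2f)$. Inequality \eqref{conv} holds for every $R$ and every $h\ge0$. So the values $K_if(v)$ are unaffected by changing $f$ on a null set. Lemma \ref{L1} then bounds them by $C\|\M^{-q/2}f\|_{L^\infty}\,\nu(v)\M^{q/2}(v)$ at every $v$, and the claim follows.

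\emph{Part (II).} Put $s=-\gamma\ge\frac32$ and $W=(1+|v|^2)^{s/2}\M^{-q/2}$. Then $|\partial_v^\alpha W|\le C\langle v\rangle^{s+|\alpha|}\M^{-q/2}$ for $|\alpha|\le2$. By (F1), the embedding $H^2(\R^3)\subset L^\infty(\R^3)$ and Leibniz's rule,
\[
\|\nu^{-1}\M^{-\frac q2}g\|_{L^\infty}\le C\|Wg\|_{H^2}\le C\sum_{|\alpha|\le2}\|\langle v\rangle^{s+2-|\alpha|}\M^{-\frac q2}\partial_v^\alpha g\|_{L^2}.
\]
Since $s\ge1$, we have $s+2-|\alpha|\le s(3-|\alpha|)=\gamma(|\alpha|-3)$. Thus (II) follows from \eqref{main}, and Theorem \ref{T1} is proved. \qed

\section{Application to Caflisch's weight: Proof of Theorem \ref{T2}}\label{S4}

Take $\M=\mu$ and $w=\langle v\rangle^m\mu^{1/2}\in L^2(\nu)$. By Lemma \ref{L2}, it suffices to verify \eqref{DF} for some $\tau<1$. For this weight,
\begin{equation}\label{Apoly}
\nu\,Ah=\langle v\rangle^{-m}\iint b\,\mu_1\big[\langle v_1\rangle^mh_1+2\langle v'\rangle^mh'\big]\dd\omega\dd v_1 .
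\end{equation}
By \eqref{coll}, $|v'-v_1|=|V|\sin\theta$. Hence
\begin{equation}\label{vprime}
\langle v'\rangle\le|v|\sin\theta+2\langle v_1\rangle\le2\langle v\rangle\langle v_1\rangle .
\end{equation}

\emph{Step 1. Large velocities.} Put $a_m=2\int_{\Sp}\beta(\theta)\sin^m\theta\dd\omega$. By \eqref{symm}, $\int\beta\sin^2\theta\dd\omega=\int\beta\cos^2\theta\dd\omega$, so $a_2=1$ by \eqref{cutoff}. Since $\sin\theta<1$ for almost every $\omega$, we get $a_m<1$ for $m>2$. Fix $\varepsilon>0$ and $\tau\in[\frac12,1)$ with $(1+\varepsilon)a_m<\tau$. By \eqref{vprime},
\[
\langle v'\rangle^m\le(1+\varepsilon)|v|^m\sin^m\theta+C_\varepsilon\langle v_1\rangle^m .
\]
Insert this into \eqref{Apoly}, and note that $\int|V|^\gamma\mu_1\langle v_1\rangle^m\dd v_1\le C\nu$ by (F1). For $0\le h\le M$ we find
\[
Ah(v)\le\big[(1+\varepsilon)a_m+C\langle v\rangle^{-m}\big]M .
\]
This is at most $\tau M$ for $|v|\ge R$, once $R$ is large.

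\emph{Step 2. Bounded velocities.} By \eqref{Apoly} and \eqref{vprime},
\[
\nu\,Ah\le C\iint|V|^\gamma e^{-|v_1|^2/4}(h_1+h')\dd\omega\dd v_1 .
\]
Step 2 in the proof of Lemma \ref{L1} used only this inequality and a positive lower bound for $\nu w^2$ on balls. It therefore gives $Ah\le\frac12M+C_*\int h\dd\sigma$ for $|v|\le R$. This proves \eqref{DF}, and with it Theorem \ref{T2}. \qed

\begin{thebibliography}{99}

\bibitem{Caf} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, \emph{Comm. Pure Appl. Math.} 33 (1980), 651--666.

\bibitem{DF} W. Doeblin and R. Fortet, Sur des cha\^ines \`a liaisons compl\`etes, \emph{Bull. Soc. Math. France} 65 (1937), 132--148.

\bibitem{DHWY} R. Duan, F. Huang, Y. Wang and T. Yang, Global well-posedness of the Boltzmann equation with large amplitude initial data, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 375--424.

\bibitem{GPV} I. M. Gamba, V. Panferov and C. Villani, Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation, \emph{Arch. Ration. Mech. Anal.} 194 (2009), 253--282.

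\bibitem{Grad} H. Grad, Asymptotic theory of the Boltzmann equation, II, in \emph{Rarefied Gas Dynamics}, Vol.~I, Academic Press, 1963, 26--59.

\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.} 153 (2017); arXiv:1006.5523.

\bibitem{Guo03} Y. Guo, Classical solutions to the Boltzmann equation for molecules with an angular cutoff, \emph{Arch. Ration. Mech. Anal.} 169 (2003), 305--353.

\bibitem{Guo10} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 713--809.

\bibitem{JLT} N. Jiang, Y.-L. Luo and S. Tang, Grad-Caflisch pointwise decay estimates revisited, arXiv:2206.02677.

\bibitem{LS} C. D. Levermore and W. Sun, Compactness of the gain parts of the linearized Boltzmann operator with weakly cutoff kernels, \emph{Kinet. Relat. Models} 3 (2010), 335--351.

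\bibitem{OW} J. Ouyang and Y. Wang, Hilbert expansion of Boltzmann equation with soft potentials and specular boundary condition in half-space, arXiv:2310.02337.

\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier} 15 (1965), 189--257.

\bibitem{SG} R. M. Strain and Y. Guo, Exponential decay for soft potentials near Maxwellian, \emph{Arch. Ration. Mech. Anal.} 187 (2008), 287--339.

\end{thebibliography}

\end{document}
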